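\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{OP}{Open problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\de}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\title{Complete metrics with arbitrary $Q$-curvature on open manifolds of even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a connected non-compact manifold of even dimension $n\ge 4$. We prove that every function $f\in C^\infty(M)$ is the critical $Q$-curvature of a complete Riemannian metric on $M$. More precisely, given any metric $g$ we find an open embedding $\phi:M\to M$ isotopic to the identity and a solution to
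$$P_{\phi^*g}u+Q_{\phi^*g}=fe^{nu}\quad\text{in }M$$
such that $e^{2u}\phi^*g$ is complete. This solves the Kazdan--Warner problem for the $Q$-curvature of complete metrics on open manifolds. In particular every open four-manifold carries complete metrics with $Q\equiv 1$ and with $Q\equiv -1$, which strengthens a recent theorem of M.~Li on complete metrics with $Q>0$. In general $\phi$ cannot be taken to be the identity.
\end{abstract}

\section{Introduction and main results}

On a non-compact surface, completeness of a metric restricts its Gaussian curvature, as the theorems of Bonnet--Myers and Cohn-Vossen show. J.~Kazdan and F.~Warner asked which functions are curvatures of complete metrics, and in the plane they found the following answer.

\begin{thmx}[\cite{KW1}]\label{thmKW}
A function $f\in C^\infty(\R^2)$ is the Gaussian curvature of a complete Riemannian metric on $\R^2$ if and only if
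$$\lim_{r\to\infty}\ \inf_{|x|\ge r}f(x)\le 0.$$
\end{thmx}

In even dimension $n=2m$ the role of the Gaussian curvature is played by Branson's critical $Q$-curvature $Q_g$, and the role of $-\D_g$ by the GJMS operator $P_g$ of order $n$, see \cite{Br,GJMS,GZ}. This operator is natural and formally self-adjoint, it annihilates constants, and its principal part is $(-\D_g)^m$. The metric $e^{2u}g$ has $Q$-curvature $f$ exactly when
\begin{equation}\label{eq}
P_gu+Q_g=fe^{nu}.
\end{equation}
For $n=4$ one has $Q_g=\frac16(-\D_gR_g+R_g^2-3|\mathrm{Ric}_g|^2)$, and $P_g$ is the Paneitz operator.

On closed manifolds equation \eqref{eq} has been studied at length, see e.g.\ \cite{CY,DM}, and the problem in which the conformal class is free was considered in \cite{LY,CC}. In dimension $4$ the Chern--Gauss--Bonnet formula then gives topological obstructions. Less is known on \emph{open} manifolds, by which we mean connected, non-compact manifolds without boundary. F.~F.~Cruz and T.~Cruz \cite{CC} realized every function as a fourth-order $Q$-curvature on open subsets of closed manifolds of constant non-zero $Q$-curvature, without requiring completeness. For complete metrics conformal to $\R^n$ and with finite total $Q$-curvature, restrictions and existence results can be found in \cite{CQY,Li1,LM}. For general open four-manifolds there are two recent results, which point in opposite directions.

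\begin{thmx}[\cite{JLW,Li2}]\label{thmLi}
\leavevmode
\begin{itemize}
\item[$(i)$] A complete connected four-manifold with $Q_g\ge 1$ and $R_g\ge 0$ is compact.
\item[$(ii)$] Every open four-manifold carries a complete metric with $Q_g>0$.
\end{itemize}
\end{thmx}

Part $(i)$ is due to X.~Jiang, M.~Li and Z.~Wang, and part $(ii)$ to M.~Li. The metric in $(ii)$ comes from the linear inequality $P_gu+Q_g\ge 1$ with $u\to+\infty$. This controls the sign of the curvature, but it does not give its values or a positive lower bound. To our knowledge it was open whether every open four-manifold has a complete metric with $Q\ge 1$, or with constant non-zero $Q$-curvature, and more generally whether some condition like the one in Theorem \ref{thmKW} survives in higher dimension.

\medskip

Our main result is that no condition survives, either on the function or on the manifold.

\begin{thm}\label{thm-1}
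Let $(M,g)$ be an open Riemannian manifold of even dimension $n\ge 4$, not necessarily complete. Let $f\in C^\infty(M)$ and let $K\subset M$ be compact. Then there exist a function $u\in C^\infty(M)$ and a smooth open embedding $\phi:M\to M$, equal to the identity near $K$ and isotopic to the identity through embeddings, such that
$$\hat g:=e^{2u}\phi^*g\quad\text{is complete and}\quad Q_{\hat g}=f\ \text{ in }M.$$
\end{thm}

The embedding cannot be dropped: for some $f$ equation \eqref{eq} has no solution at all on Euclidean space (see Proposition \ref{non}).

The main step is to move the boundary of a compact region arbitrarily far away, without changing the $Q$-curvature. We call \emph{domain} a non-empty compact $n$-dimensional submanifold $D\subset M$ with smooth boundary, possibly disconnected. We say that $D$ is \emph{full} if $M\setminus D$ has no relatively compact component. For $u\in C^\infty(D)$ we write $\dist_u$ for the distance defined by the $e^{2u}g$-length of paths in $D$.

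\begin{thm}\label{thm-2}
Let $(M,g)$ and $f$ be as in Theorem \ref{thm-1}, and let $u\in C^\infty(D)$ solve \eqref{eq} on a domain $D$. For every compact set $K\subset\inte D$ and all $\ve,L>0$ there exist a domain $D'\subset D$ with $K\subset \inte D'$ and a solution $u'\in C^\infty(D')$ to \eqref{eq} such that
$$|u'-u|<\ve\ \text{ on }K,\qquad \dist_{u'}(K,\de D')>L.$$
The domain $D'$ is diffeomorphic to $D$, and it is full if $D$ is.
\end{thm}

Theorem \ref{thm-2} rests on an explicit biharmonic function $H(\theta,s)$, periodic in $\theta$. It equals $1$ on a corrugated curve, is smaller than $1$ below that curve, and tends to $0$ exponentially as $s\to-\infty$. By the maximum principle no harmonic function behaves in this way, and this is where $n\ge4$ is needed. Near $\de D$ we look for solutions of the form
$$u'\approx u+(\log k)\,H(k\psi,k|d\psi|t)+w,\qquad k\to\infty,$$
where $\psi$ is a function on $\de D$, $t$ is the signed distance from $\de D$, and $w$ is a bounded correction. The term $fe^{nu'}$ becomes large near the new boundary. We balance it by a source placed just outside the domain and having the same moments. In this way we gain a length that does not depend on $D$ or $u$, so the construction can be repeated.

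Several ideas in the proof are borrowed. Adding to the unknown a large polyharmonic function that keeps the exponential term under control, and correcting by Schauder's fixed-point theorem, is a technique of Hyder, Iula and Martinazzi \cite[Section 2.1]{HIM}. In Section 5 of the same paper they also insert a rapidly oscillating polyharmonic function into a solution. Using diffeomorphisms to make an error small in $L^p$ goes back to Kazdan and Warner \cite{KW2}. Completeness is obtained by repeated deformations near the boundary, alternated with enlargements of the topology, as in the work of Jorge--Xavier \cite{JX}, Nadirashvili \cite{Na} and Ferrer--Mart\'in--Meeks \cite{FMM} on minimal surfaces.

Since $\hat g$ is conformal to an open piece of $(M,g)$, it inherits the local conformal geometry of $g$. We record some consequences.

\begin{cor}\label{corollary}
Let $n=2m\ge 4$ and $c\in\R$.
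\begin{itemize}
\item[$(i)$] Every open $n$-manifold carries a complete metric with $Q\equiv c$.
\item[$(ii)$] On a parallelizable open $n$-manifold, in particular on an open spin four-manifold, every smooth function is the $Q$-curvature of a complete locally conformally flat metric.
\item[$(iii)$] Let $U\subset\R^n$ be open and connected. Every compact subset of $U$ lies in an open set $U'\subset U$, diffeomorphic to $U$, on which $(-\D)^mu=ce^{nu}$ has a solution with $e^{2u}|dx|^2$ complete.
\end{itemize}
\end{cor}

By $(i)$, if the assumption on the scalar curvature is removed from Theorem \ref{thmLi}$(i)$, then every open four-manifold is a counterexample.

\subsection*{Open problems}

In Proposition \ref{non} we have $(-1)^mf>0$. We know of no obstruction for the opposite sign.

\begin{OP}
Can one take $\phi=\mathrm{id}$ in Theorem \ref{thm-1} when $(-1)^mf<0$? For instance, does $\D^2u=-e^{4u}$ have a solution on $\R^4$ with $e^{2u}|dx|^2$ complete?
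\end{OP}

Our construction gives no control on the curvature tensor of $\hat g$.

\begin{OP}
Which open four-manifolds carry a complete metric with $Q\equiv1$ and bounded sectional curvature?
\end{OP}

Throughout, $P=P_g$ and $Q=Q_g$, and norms and volumes refer to $g$. Constants denoted by $C$ may vary within a proof. We often use that on a domain $H^n$ embeds compactly in $C^{0,1/2}$. Consequently, by elliptic regularity, $H^n$ solutions to \eqref{eq} are smooth in the interior. The same holds for continuous distributional solutions.

\section{Proof of Theorem \ref{thm-1} and Corollary \ref{corollary}}

In this section we take Theorem \ref{thm-2} for granted. Its proof, given in Section \ref{sec3}, uses only Lemma \ref{inverse} from the present section.

\subsection{Solutions on a domain}

\begin{lem}\label{inverse}
For every domain $\Omega$ and every real $V\in C^\infty(\Omega)$ there is a bounded linear operator $\cR:L^2(\Omega)\to H^n(\Omega)$ with $(P-V)\cR=\mathrm{Id}$.
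\end{lem}

\begin{proof}
Extend $V$ smoothly to $M$ and fix a domain $\Omega_1$ with $\Omega\subset\inte\Omega_1$. We claim that a function $v$ supported in $\Omega_1$ and solving $Pv=Vv$ in $M$ vanishes. Such a $v$ is smooth by ellipticity.

We recall the construction of $P$ from \cite[Sections 2--3]{GJMS}. There is a smooth family of metrics $g_r$, with $g_0=g$, such that the operator
$$\tilde\D\Psi:=-2r\,\de_r^2\Psi+\big(n-2-r\tr_{g_r}\de_rg_r\big)\de_r\Psi+\D_{g_r}\Psi$$
has the following property. If $\Psi|_{r=0}=v$ and $\tilde\D\Psi=O(r^{m-1})$, then the coefficient of $r^{m-1}$ in $\tilde\D\Psi$ is a fixed non-zero multiple of $Pv$. For $\Psi=\sum_{j=0}^{m-1}v_jr^j$ and $v_m:=0$, the coefficient of $r^j$ in $\tilde\D\Psi$ is
$$2(j+1)(m-1-j)v_{j+1}+\D v_j+\sum_{i\le j}B_{ji}v_i,\qquad 0\le j\le m-1,$$
where $B_{jj}$ has order $0$ and the other $B_{ji}$ have order at most $2$. Starting from $v_0=v$, we define $v_1,\dots,v_{m-1}$ by requiring the first $m-1$ coefficients to vanish. These functions are supported in $\Omega_1$. Since $Pv=Vv$, for $0\le j\le m-1$ we get
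\begin{equation}\label{system}
|\D v_j|\le C\Big(|v_{j+1}|+|v_j|+\sum_{i<j}\big(|v_i|+|\nabla v_i|+|\nabla^2v_i|\big)\Big).
\end{equation}

As $M$ is open, there is a smooth function without critical points near $\Omega_1$: take a Morse function and push finitely many critical points away by a diffeomorphism. Let $\vartheta$ be the exponential of a large multiple of this function. The classical Carleman estimate (\cite[Chapter VIII]{Ho}, \cite[Section 3]{LL}) states that, for large $\mu$ and all smooth $y$ supported in $\Omega_1$,
$$\mu^{\frac32}\|e^{\mu\vartheta}y\|_{L^2}+\mu^{\frac12}\|e^{\mu\vartheta}\nabla y\|_{L^2}+\mu^{-\frac12}\|e^{\mu\vartheta}\nabla^2y\|_{L^2}\le C\|e^{\mu\vartheta}\D y\|_{L^2}.$$
(The local estimates are patched with a partition of unity, and the third term follows from the first two and the $H^2$ estimate for $e^{\mu\vartheta}y$.) Set $a_j:=\mu^{-j}\|e^{\mu\vartheta}\D v_j\|_{L^2}$. Then \eqref{system} yields
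$$a_j\le C\Big(\mu^{-\frac12}a_{j+1}+\mu^{-\frac32}a_j+\sum_{i<j}\mu^{\frac12+i-j}a_i\Big)\le C\mu^{-\frac12}\max_ia_i.$$
For large $\mu$ all the $a_j$ vanish, hence $v=0$ and the claim is proved.

The claim, the elliptic estimate and Rellich's theorem give $\|y\|_{L^2}\le C\|(P-V)y\|_{L^2}$ for $y\in C_c^\infty(\inte\Omega_1)$. Since $P-V$ is formally self-adjoint, the Riesz theorem associates to each $\rho\in L^2(\Omega)$, extended by zero, a solution $w\in L^2(\Omega_1)$ to $(P-V)w=\rho$ in $\inte\Omega_1$. This solution depends linearly and boundedly on $\rho$. By interior estimates $\cR\rho:=w|_\Omega$ has the required properties.
\end{proof}

The next lemma is the argument of \cite[Section 2.1]{HIM}, with a constant as the element of $\ker P$.

\begin{lem}\label{start}
On every domain $D$ equation \eqref{eq} has a solution $u\in C^\infty(D)$.
\end{lem}

\begin{proof}
Take a domain $\Omega$ with $D\subset\inte\Omega$, let $\cR$ be a right inverse of $P$ on $\Omega$, and set $v:=-\cR Q$. For large $c>0$ the compact map $w\mapsto\cR(fe^{n(v-c+w)})$ sends the closed unit ball of $C^0(\Omega)$ into itself. If $w$ is a fixed point, then $u:=v-c+w$ solves \eqref{eq}.
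\end{proof}

\subsection{Enlarging the domain}

\begin{prop}\label{extend}
Let $u\in C^\infty(D)$ solve \eqref{eq} on a full domain $D$, let $D^+\supset D$ be a domain and let $\ve>0$. Then there exist a diffeomorphism $\Phi$ of $M$, joined to the identity by an isotopy with compact support in $M\setminus D$, and a function $u^+\in C^\infty(D^+)$ such that
$$P_{\Phi^*g}u^++Q_{\Phi^*g}=fe^{nu^+}\ \text{ in }D^+,\qquad |u^+-u|<\ve\ \text{ on }D.$$
\end{prop}

\begin{proof}
Choose an open set $U$ and a domain $\Omega$ with $D^+\subset U\Subset\inte\Omega$, and set $O:=\inte\Omega\setminus D$. The closure of each component of $O$ meets $\de\Omega$, because $D$ is full. Hence each component of $O$ meets $O\setminus\bar U$.

Given $\eta>0$, choose finitely many disjoint closed coordinate balls in $O$ which cover $O$ up to a set of volume less than $\eta$. An isotopy with compact support in $O$ moves their centres into $O\setminus\bar U$. If we first shrink the balls towards their centres, it moves the whole balls there. Let $\Phi$ be the inverse of the resulting diffeomorphism. Then $\Phi(U)$ misses the balls, so that
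$$D\subset\Phi(U)\subset\Omega,\qquad \vol(\Phi(U)\setminus D)<\eta.$$
The function $F:=f\circ\Phi^{-1}$ equals $f$ on $D$ and satisfies $|F|\le\max_\Omega|f|$ on $\Omega$.

Extend $u$ smoothly to $\Omega$, set $V:=nfe^{nu}$, and let $\cR$ be the right inverse of $P-V$ on $\Omega$ given by Lemma \ref{inverse}. These objects do not depend on $\eta$. For $w\in C^0(\Omega)$ with $\|w\|_{C^0}\le r\le1$ define
$$T(w):=\cR\Big[\mathbf 1_{\Phi(U)}\big(Fe^{n(u+w)}-Pu-Q-Vw\big)\Big].$$
On $D$ the expression in parentheses equals $fe^{nu}(e^{nw}-1-nw)$, and on $\Omega\setminus D$ it is bounded independently of $\eta$. Therefore
$$\|T(w)\|_{C^0}\le C(r^2+\eta^{1/2}).$$
Choosing first $r<\ve$ small and then $\eta$ small, we obtain a fixed point $w$ from Schauder's theorem. It satisfies $P(u+w)+Q=Fe^{n(u+w)}$ in $\Phi(U)$. By naturality of $P$ and $Q$ we can take $u^+:=(u+w)\circ\Phi$.
\end{proof}

\subsection{Passing to the limit}

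\begin{proof}[Proof of Theorem \ref{thm-1}]
Every compact set lies in the interior of a full domain: enclose it in a domain and add the finitely many relatively compact components of the complement. Fix an exhaustion $(E_j)_{j\ge0}$ of $M$ by compact sets. Let $D_0$ be a full domain containing $K$, let $g_0:=g$, and let $u_0$ be a solution on $D_0$ given by Lemma \ref{start}.

Assume that $D_j$ is full and that $u_j\in C^\infty(D_j)$ solves \eqref{eq} for the metric $g_j$. Choose a full domain $D^+$ whose interior contains $D_j\cup E_j$. Proposition \ref{extend} gives a diffeomorphism $\Phi_j$, equal to the identity near $D_j$, and a solution on $D^+$ for the metric $g_{j+1}:=\Phi_j^*g_j$. We apply Theorem \ref{thm-2} to this solution and to the compact set $D_j\cup E_j$. We obtain a full domain $D_{j+1}$ and a solution $u_{j+1}\in C^\infty(D_{j+1})$ for $g_{j+1}$ such that
\begin{equation}\label{induction}
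D_j\cup E_j\subset\inte D_{j+1},\qquad |u_{j+1}-u_j|<2^{-j-1}\ \text{ on }D_j,
\end{equation}
and such that every path in $D_{j+1}$ from $D_j$ to $\de D_{j+1}$ has length greater than $1$ for $e^{2u_{j+1}}g_{j+1}$.

Set $\phi_j:=\Phi_0\circ\dots\circ\Phi_{j-1}$, so that $g_j=\phi_j^*g$. For $i\ge j$ we have $\phi_i=\phi_j$ on $D_j$. Hence $\phi:=\lim_j\phi_j$ is an injective local diffeomorphism, equal to the identity near $K$. The isotopy from $\phi_j$ to $\phi_{j+1}$ is stationary on $D_j$, so running these isotopies one after the other joins the identity to $\phi$ through embeddings.

By \eqref{induction} the functions $u_j$ converge locally uniformly to a function $u$, and $|u-u_j|\le1$ on $D_j$. The limit solves \eqref{eq} for the metric $\phi^*g$ in the sense of distributions, so it is smooth and $\hat g=e^{2u}\phi^*g$ has $Q$-curvature $f$.

Finally, consider a path which leaves every compact set. For all large $j$, the arc between its first visits to $\de D_j$ and to $\de D_{j+1}$ has $\hat g$-length at least $e^{-1}$. The path therefore has infinite length, and $\hat g$ is complete.
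\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
Part $(i)$ is the case $f\equiv c$. A parallelizable open $n$-manifold immerses in $\R^n$ by a theorem of Hirsch \cite{Hi}, so it has a flat metric $g$, and $(ii)$ follows from Theorem \ref{thm-1} applied to $g$. An open spin four-manifold is parallelizable because it has the homotopy type of a $3$-complex. For $(iii)$ apply Theorem \ref{thm-1} to $(U,|dx|^2)$ and $f\equiv c$, and take $U':=\phi(U)$ with the solution $u\circ\phi^{-1}$.
\end{proof}

We close the section with a standard test function argument, which shows that the conformal class has to be allowed to change.

\begin{prop}\label{non}
For $f(x)=(-1)^me^{|x|^n}$ the equation $(-\D)^mu=fe^{nu}$ has no solution $u\in C^\infty(\R^n)$.
\end{prop}

\begin{proof}
By Jensen's inequality the spherical mean $\bar u$ of a solution satisfies $\D^m\bar u\ge e^{|x|^n}e^{n\bar u}>0$. Radial integration gives $v:=\bar u+p\ge0$, where $p=C(1+|x|^2)^{m-1}$. Since $\deg p=n-2$, for some $c>0$ we have
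$$\D^mv\ge e^{|x|^n-np}e^{nv}\ge c(1+v^2).$$
Let $\eta\ge0$ be a cut-off function equal to $1$ on the unit ball, and let $\eta_r:=\eta(\cdot/r)$. Testing with $\eta_r^{2n}$ we get
$$c\int(1+v^2)\eta_r^{2n}\,dx\le Cr^{-n}\int v\eta_r^n\,dx\le c\int v^2\eta_r^{2n}\,dx+Cr^{-n},$$
which is impossible for large $r$.
\end{proof}

\section{Proof of Theorem \ref{thm-2}}\label{sec3}

We fix a domain $\Omega$ whose interior contains the domain of Theorem \ref{thm-2}. All the domains considered below lie in $\inte\Omega$.

Given such a domain $D$, with boundary $\Sigma$, we use the coordinates $(z,t)\mapsto\exp_z(t\nu)$ near $\Sigma$, where $z\in\Sigma$ and $\nu$ is the outer unit normal. In these coordinates $g=dt^2+g_t$. For a smooth function $\gamma:\Sigma\to(-\infty,0)$ which is uniformly small we set
$$D_\gamma:=D\setminus\{(z,t):\gamma(z)<t\le0\}.$$
This domain is diffeomorphic to $D$. It is full if $D$ is, because each removed point is joined to $M\setminus D$ by a normal segment outside $D_\gamma$.

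\subsection{The flat model}

\begin{lem}\label{profile}
There exist a biharmonic function $H(\theta,s)$ on $\R^2$ and a smooth function $\Gamma(\theta)<0$, both $2\pi$-periodic in $\theta$, and a constant $\kappa\in(0,1)$ such that:
\begin{itemize}
\item[$(i)$] $H(\theta,\Gamma(\theta))=1$, and $H(\theta,s)\le1-\kappa\min\{1,\Gamma(\theta)-s\}$ for $s\le\Gamma(\theta)$;
\item[$(ii)$] $H(\theta,s)\ge0$ if $\cos\theta\le0$ and $s\le\Gamma(\theta)$;
\item[$(iii)$] $H$ and each of its derivatives are $O((1+|s|)e^s)$ for $s\le0$.
\end{itemize}
\end{lem}

\begin{proof}
The function
$$\tilde H(\theta,s):=6se^s\cos\theta-e^{2s}\cos2\theta$$
is biharmonic and tends to $0$ uniformly as $s\to-\infty$. With $p:=\cos\theta$ we can write $\tilde H=e^sq(s)$, where $q(s)=6ps+(1-2p^2)e^s$.

If $p\ge0$ and $s\le1$, then $q'(s)\ge e^s+p(6-2e)>0$. Hence $\de_s\tilde H=\tilde H+e^sq'$ is positive wherever $\tilde H>0$ and $s\le 1$. Moreover $\tilde H(\theta,1)\ge e^2$.

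If $p<0$ and $s\le-2$, then
$$\de_s\tilde H=e^s\big(6p(s+1)+2(1-2p^2)e^s\big)\ge e^s\big(6|p|-4p^2e^s+2e^s\big)>0.$$
Moreover $\tilde H(\theta,-2)=e^{-2}(12|p|+(1-2p^2)e^{-2})\ge e^{-4}$.

In both cases there is a smallest $s=\tilde\Gamma(\theta)$ with $\tilde H(\theta,s)=e^{-5}$. It satisfies $\tilde\Gamma(\theta)<1$, and $\de_s\tilde H>0$ at this point. By the implicit function theorem and the uniform decay at $-\infty$, the function $\tilde\Gamma$ is smooth. We set
$$H(\theta,s):=e^5\tilde H(\theta,s+1),\qquad\Gamma:=\tilde\Gamma-1.$$
The quotient $(1-H)/\min\{1,\Gamma-s\}$ extends to a positive continuous function on $\{s\le\Gamma\}$, and it tends to $1$ as $s\to-\infty$. This gives $(i)$. For $p<0$ the function $\tilde H$ increases from $0$ on $(-\infty,\tilde\Gamma]$, and for $p=0$ it equals $e^{2s}$. This gives $(ii)$, and $(iii)$ is clear.
\end{proof}

\subsection{Sources concentrated near the boundary}

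Let $D\subset\inte\Omega$ be a domain and let $\omega$ be a positive continuous function on $\Sigma=\de D$. Let $\gamma_k:\Sigma\to(-k^{-1/2},0)$, $k\in\mathbb N$, be smooth functions. For large $k$ we write
$$D_k:=D_{\gamma_k},\qquad N_k:=\{-k^{-1/2}\le t\le\gamma_k(z)\},\qquad\tau:=\gamma_k(z)-t.$$
We extend functions $\rho\in L^\infty(N_k)$ by zero to $D_k$, and for $\lambda>0$ we set
$$[\rho]_\lambda:=\big\|(\lambda\omega)^{-n}e^{\lambda\omega\tau}\rho\big\|_{L^\infty(N_k)}.$$
The point of the next lemma is that $C_0$ does not depend on $D$ or $\omega$.

\begin{lem}\label{sources}
There is a constant $C_0$, depending only on $\Omega$ and $g$, with the following property. If $\lambda_k\to\infty$, then for large $k$ there is a bounded linear operator $S_k:L^\infty(N_k)\to H^n(D_k)$ such that
$$PS_k\rho=\rho\ \text{ in }D_k,\qquad\|S_k\rho\|_{C^0(D_k)}\le C_0[\rho]_{\lambda_k}.$$
Moreover, for each compact $K\subset\inte D$ we have $\|S_k\rho\|_{C^0(K)}\le o(1)[\rho]_{\lambda_k}$, with $o(1)\to0$ as $k\to\infty$ uniformly in $\rho$.
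\end{lem}

\begin{proof}
Let $G_0$ be a properly supported parametrix of $P$, so that $PG_0=\mathrm{Id}+E$ with $E$ smoothing. Let $\cR$ be a right inverse of $P$ on $\Omega$. Then $G:=G_0-\cR E$ is a bounded right inverse of $P$ from $L^2(\Omega)$ to $H^n(\Omega)$. Its kernel is integrable in $y$, is smooth in $y\ne x$, and satisfies
\begin{equation}\label{green}
|\nabla_y^jG(x,y)|\le C_\Omega\,d_g(x,y)^{-j},\qquad x,y\in\Omega,\quad 1\le j\le n.
\end{equation}
For $G_0$ this is the usual kernel estimate for pseudodifferential operators of order $-n$, see \cite[Chapter VI, \S4]{St}. The kernel of $\cR E$ has bounded $y$-derivatives, because $y\mapsto E(\cdot,y)$ is smooth with values in $L^2(\Omega)$ and $\cR$ maps $L^2$ boundedly into $C^0$.

Assume $[\rho]_{\lambda_k}\le1$. Write the volume element as $J(z,t)\,dz\,dt$, where $J(z,0)=1$, and set
$$b:=\lambda_k\omega(z),\qquad s:=b\,(t-\gamma_k(z)).$$
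Fix polynomials $p_0,\dots,p_{n-1}$ with $\int_0^1p_l(s)s^i\,ds=\delta_{il}$ for $0\le i,l\le n-1$. Define $\sigma$ by $\sigma=\rho$ on $D_k$, by
$$\sigma J:=-\sum_{l=0}^{n-1}p_l(s)\int_{\{s'\le0\}}(\rho J)(z,s')\,(s')^l\,ds'\qquad\text{for }0<s\le1,$$
and by $\sigma=0$ elsewhere. Then $\sigma$ is supported in a collar $\{|t|\le t_k\}\subset\Omega$ with $t_k\to0$. For large $k$ and almost every $z$ we have
\begin{equation}\label{moments}
|\sigma J|\le C_nb^ne^{-|s|},\qquad\int\sigma J\,t^i\,dt=0\quad\text{for }0\le i\le n-1.
\end{equation}
We set $S_k\rho:=(G\sigma)|_{D_k}$, so that $PS_k\rho=\rho$ in $D_k$.

Fix $x\in D_k$ and let $r(z)$ be the distance from $x$ to the segment $\{z\}\times[-t_k,t_k]$. This segment is a unit speed geodesic, so \eqref{green} gives $|\de_t^jG(x,(z,t))|\le C_\Omega r(z)^{-j}$ along it. By \eqref{moments} we may subtract from $G$ its Taylor polynomial in $t$ at $\gamma_k(z)$, of degree $0$ or of degree $n-1$. This gives
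$$\Big|\int G(x,(z,t))\,\sigma J\,dt\Big|\le C_nC_\Omega\,b^{n-1}\,\Xi(b\,r(z)),\qquad\Xi(y):=\min\{y^{-1},y^{-n}\}.$$

It remains to integrate over $\Sigma$. For any fixed $r_0>0$, the set $\{r(z)\ge r_0\}$ contributes $O(\lambda_k^{-1})$, uniformly in $x$. This already proves the last assertion of the lemma.

Now take $r_0$ small, depending on $D$ and $\omega$. If $r(z)<r_0$ for some $z$, then $x=(z_0,t_0)$ is close to $\Sigma$, and for all such $z$ we have
$$d_\Sigma(z,z_0)\le2r(z),\qquad\tfrac12\le\omega(z)/\omega(z_0)\le2.$$
We may also assume that in normal coordinates of $\Sigma$ at $z_0$ the area element is at most $2$ up to radius $2r_0$. Rescaling these coordinates by $\lambda_k\omega(z_0)$, we see that the set $\{r(z)<r_0\}$ contributes at most
$$C_nC_\Omega\int_{\R^{n-1}}\Xi(|y|)\,dy.$$
The integral is finite since $1<n-1<n$, and the bound depends only on $n$ and $C_\Omega$.
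\end{proof}

\subsection{Case of a single phase}

We now transplant $H$ to the part of the boundary where a given function $\psi$ has no critical points. The gain in length is recorded by the function $\Lambda$ below.

\begin{lem}\label{wall}
There is $\delta>0$, depending only on $\Omega$, $g$ and $f$, with the following property. Let $u\in C^\infty(D)$ solve \eqref{eq} on a domain $D\subset\inte\Omega$ with boundary $\Sigma$. Let $K\subset\inte D$ be compact and $\ve>0$. Let $\psi,\ell\in C^\infty(\Sigma)$ satisfy $|\ell|\le1$ and $d\psi\ne0$ on $\supp\ell$. Then for every large $k$ there exist a smooth function $\gamma:\Sigma\to(-k^{-1/2},0)$, a solution $u'\in C^\infty(D_\gamma)$ to \eqref{eq} and a function $\Lambda\in C^\infty(D_\gamma)$ such that:
\begin{itemize}
\item[$(a)$] $K\subset\inte D_\gamma$ and $|u'-u|<\ve$ on $K$;
\item[$(b)$] $u'\ge u-1$, except possibly at points $(z,t)$ with $t>-k^{-1/2}$ and $\cos(k\psi(z))>0$;
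\item[$(c)$] $\Lambda=0$ on $K$, $\Lambda(z,\gamma(z))=\ell(z)$ for $z\in\Sigma$, and $\delta|d\Lambda|\le e^{u'}$.
\end{itemize}
\end{lem}

\begin{proof}
With $\kappa$ and $C_0$ as in Lemmas \ref{profile} and \ref{sources}, we fix $\beta>0$ such that
\begin{equation}\label{beta}
2e^n\,C_0\,(\beta/\kappa)^n\max_\Omega|f|\le\tfrac14.
\end{equation}
In this proof $C$ and $o(1)$ may depend on $D$, $u$, $\psi$ and $\ell$, while $C$ is independent of $k$.

\medskip\noindent\emph{Step 1: the approximate solution.}
Choose $\chi\in C^\infty(\Sigma;[0,1])$ with $\chi=1$ on $\supp\ell$ and $d\psi\ne0$ on $\supp\chi$. Choose a positive $\omega\in C^\infty(\Sigma)$ with $\omega=|d\psi|$ on $\supp\chi$. Let $\zeta\in C^\infty(\R;[0,1])$ vanish on $(-\infty,-1]$ and equal $1$ on $[-\frac12,\infty)$. On $\Sigma$ we define
$$\gamma_k:=\frac{\Gamma(k\psi)}{k\omega},\qquad b_k:=k\omega\log k,\qquad A_k:=\log(\beta b_k)-u(\cdot,0).$$
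For large $k$ we have $\log k\le A_k\le2\log k$, and the derivatives of $A_k$ do not depend on $k$. Set
$$h_k(z,t):=\chi(z)\,\zeta(k^{1/2}t)\,A_k(z)\,H\big(k\psi(z),k\omega(z)t\big),$$
extended by zero to $D$. We use the notation $D_k$, $N_k$, $\tau$ of the previous subsection, and we write $\theta=k\psi$ and $s=k\omega t$. Notice that $\Gamma(\theta)-s=k\omega\tau$ and $s\le-k\omega\tau$.

We first estimate $Ph_k$. On functions of $(\theta,s)$ we have
$$\de_t=k\omega\,\de_s,\qquad\de_{z_i}=k(\de_i\psi)\,\de_\theta+(\de_i\log\omega)\,s\,\de_s.$$
The $j$-th derivative of $\zeta(k^{1/2}t)$ is $O(|s|^j)$ for $j\ge1$, because $|s|\ge k^{1/2}\omega/2$ on its support. Using Lemma \ref{profile}$(iii)$ and the form of the principal part of $P$, we obtain
$$Ph_k=(-1)^m\chi\zeta A_kk^n\big(|d\psi|_{g_t}^2\de_\theta^2+\omega^2\de_s^2\big)^mH+O\big(k^{n-1}(\log k)e^{s/2}\big).$$
On $\supp\chi$ we have $|d\psi|^2_{g_t}=\omega^2+O(|s|/k)$. Moreover $(\de_\theta^2+\de_s^2)^mH=0$, since $m\ge2$. Hence the first term can be absorbed into the second, and
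\begin{equation}\label{Ph}
|Ph_k|\le Ck^{n-1}(\log k)\,e^{-k\omega\tau/2}\quad\text{in }N_k.
\end{equation}

Next we estimate the nonlinear term. By Lemma \ref{profile}$(i)$,
$$\max\{h_k,0\}\le A_k\big(1-\kappa\min\{1,k\omega\tau\}\big)\quad\text{in }N_k.$$
In the layer $L_k:=\{0\le k\omega\tau\le1\}\subset N_k$ we have $|t|\le C/k$, hence $u+A_k=\log(\beta b_k)+o(1)$. Since $A_k\ge\log k$, both $u$ and $u+h_k$ are at most $\log(\beta b_k)-\kappa b_k\tau+o(1)$ there. Thus
\begin{equation}\label{layer}
e^{nu}|e^{nh_k}-1|\le2(\beta b_k)^ne^{-\kappa b_k\tau}\quad\text{in }L_k.
\end{equation}
In $N_k\setminus L_k$ we have $h_k\le(1-\kappa)A_k$ and $|h_k|\le C(\log k)e^{s/2}$. Since $e^{A_k}\le Ck\log k$, we get
\begin{equation}\label{tail}
e^{nu}|e^{nh_k}-1|\le Ck^{n(1-\kappa)}(\log k)^{n+1}e^{-k\omega\tau/2}\quad\text{in }N_k\setminus L_k.
\end{equation}

\medskip\noindent\emph{Step 2: the correction.}
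The function $u'=u+h_k+w$ solves \eqref{eq} in $D_k$ if and only if
\begin{equation}\label{eqw}
Pw=\rho_1(w)+\rho_2(w)+fe^{nu}(e^{nw}-1),
\end{equation}
where
\begin{align*}
\rho_1(w)&:=\mathbf 1_{L_k}\,fe^{n(u+w)}(e^{nh_k}-1),\\
\rho_2(w)&:=\mathbf 1_{N_k\setminus L_k}\,fe^{n(u+w)}(e^{nh_k}-1)-Ph_k.
\end{align*}
For $\eta>0$ consider the closed convex set
$$X:=\{w\in C^0(D_k):\|w\|_{C^0}\le1,\ \|w\|_{L^4}\le\eta\}.$$
By \eqref{beta}--\eqref{tail} we have, uniformly for $w\in X$,
$$C_0[\rho_1(w)]_{\kappa k\log k}\le\tfrac14,\qquad[\rho_2(w)]_{k/2}=o(1).$$
Let $S_k$ and $S_k'$ be the operators of Lemma \ref{sources} for $\lambda_k=\kappa k\log k$ and $\lambda_k=k/2$, respectively, and set
$$v(w):=S_k\rho_1(w)+S_k'\rho_2(w).$$
Then $|v(w)|\le\frac12$ for large $k$, and $v(w)\to0$ locally uniformly in $\inte D$. Hence $\|v(w)\|_{L^4(D_k)}=o(1)$. All these estimates are uniform in $w\in X$.

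Let $V:=nfe^{nu}$ and let $\cR$ be a right inverse of $P-V$ on the fixed domain $D$. We define
$$T(w):=v(w)+\cR\Big[\mathbf 1_{D_k}\big(Vv(w)+fe^{nu}(e^{nw}-1-nw)\big)\Big]\Big|_{D_k}.$$
The map $T:X\to C^0(D_k)$ is continuous, and it is compact because its range is bounded in $H^n(D_k)$. Moreover
$$\|T(w)-v(w)\|_{C^0}\le C\big(\|v(w)\|_{L^2}+\|w\|_{L^4}^2\big)\le o(1)+C\eta^2,$$
with $C$ independent of $\eta$. We fix $\eta$ so small that
$$C\eta^2\le\tfrac12\min\big\{\tfrac12,\ \ve,\ \eta\vol(D)^{-1/4}\big\}.$$
For large $k$ we then have $T(X)\subset X$, and Schauder's theorem gives a fixed point $w\in X$, with $|w|<\ve$ on $K$. Writing $v=v(w)$, we have
$$P(w-v)=V(w-v)+Vv+fe^{nu}(e^{nw}-1-nw)=fe^{nu}(e^{nw}-1),$$
so $w$ solves \eqref{eqw}.

We set $\gamma:=\gamma_k-1/b_k$. Then $D_\gamma\subset\inte D_k$, so $u'$ is smooth on $D_\gamma$. Property $(a)$ holds because $h_k=0$ on $K$ for large $k$. Property $(b)$ follows from $|w|\le1$ and Lemma \ref{profile}$(ii)$.

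\medskip\noindent\emph{Step 3: the function $\Lambda$.}
Choose $\xi\in C^\infty(\R;[0,1])$ with $\xi(1)=1$, $\xi=0$ on $[2,\infty)$ and $|\xi'|\le2$. We set $\Lambda:=\ell(z)\,\xi(b_k\tau)$, extended by zero to $D_\gamma$. It has the required values on $K$ and on $\de D_\gamma$, and it is supported in
$$Y:=\{z\in\supp\ell,\ 1\le b_k\tau\le2\}.$$
On $Y$ we have $|d\gamma_k|\le\max|\Gamma'|+o(1)$ and $\tau|db_k|\le C$. Hence for large $k$
$$|d\Lambda|\le C_1b_k,\qquad C_1:=2\max|\Gamma'|+3.$$
Let $C_2:=\sup_{s\le0}|\de_sH|$. On $Y$ we have $\chi\zeta=1$ and $H\ge1-C_2k\omega\tau$, so that
$$h_k\ge A_k-2C_2b_k\tau\ge A_k-4C_2,\qquad u'\ge\log(\beta b_k)-4C_2-2.$$
Thus $(c)$ holds with $\delta:=\beta e^{-4C_2-2}/C_1$, which depends only on $\Omega$, $g$ and $f$.
\end{proof}

\subsection{General case}

Every function on $\Sigma$ has critical points, so one application of Lemma \ref{wall} leaves gaps. A second application can close them, but it also creates valleys along which the metric is very small. We choose the second phase so that these valleys give no short cut.

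\begin{prop}\label{twowalls}
Let $\delta$, $D$, $u$, $K$ and $\ve$ be as in Lemma \ref{wall}. Then there exist a domain $D''$ with $K\subset\inte D''$, obtained from $D$ by two deformations of the form $D\mapsto D_\gamma$, and a solution $u''\in C^\infty(D'')$ to \eqref{eq} such that
$$|u''-u|<\ve\ \text{ on }K,\qquad\dist_{u''}(K,\de D'')>\delta_0:=\frac{\delta}{50}.$$
\end{prop}

\begin{proof}
Let $\psi_1$ be a Morse function on $\Sigma$. Choose disjoint closed coordinate balls in $\Sigma$ such that each critical point of $\psi_1$ lies on the boundary of one of them. Let $\psi_2\in C^\infty(\Sigma)$ be a large multiple of a defining function of their union. Then $\psi_2$ vanishes at the critical points of $\psi_1$, and $d\psi_2\ne0$ on $\{|\psi_2|\le2\}$. Let $\xi:\R\to[-1,1]$ be smooth and non-decreasing, with $\xi=0$ on $[-1,1]$ and $\xi(y)=\pm1$ for $\pm y\ge2$.

We apply Lemma \ref{wall} with phase $\psi_1$, with $\ell=\xi\circ\psi_2$, and with $\ve/2$ in place of $\ve$. We obtain a domain $D'$, a solution $u'$ and a function $\Lambda_1$. We identify $\de D'$ with $\Sigma$ through the graph map. Let $\tilde\psi_2\in C^\infty(D')$ be an extension of $\psi_2$ which vanishes on $K$. For small $\eta>0$ the function $\Lambda:=\Lambda_1+\eta\tilde\psi_2$ satisfies $\delta|d\Lambda|\le2e^{u'}$, and its boundary value is
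$$\psi:=\xi\circ\psi_2+\eta\psi_2.$$
Where $|\psi|\le1$ we have $|\psi_2|<2$, and therefore $d\psi=(\xi'\circ\psi_2+\eta)\,d\psi_2\ne0$.

From now on $(z,t)$ are the normal coordinates of $\de D'$. For small $r>0$ choose a smooth $\varrho$ with $0\le\varrho'\le2$, $\varrho=0$ on $[-r,0]$, and $\varrho(t)=t$ for $t\le-3r$. Near $\de D'$ we replace $\Lambda(z,t)$ by $\Lambda(z,\varrho(t))$. If $r$ is small enough, the new function satisfies
\begin{equation}\label{Lambda}
\Lambda=0\ \text{ on }K,\qquad\Lambda(z,t)=\psi(z)\ \text{ for }-r\le t\le0,\qquad\delta|d\Lambda|\le5e^{u'}.
\end{equation}

We apply Lemma \ref{wall} again, to $D'$ and $u'$, with phase $\psi$ and with $\ve/2$. As $\ell$ we take a function equal to $1$ on $\{|\psi|\le1\}$ and supported in $\{d\psi\ne0\}$. We take $k$ so large that $k^{-1/2}<r$ and that the set $\{y\in[0,1]:\cos ky\le0\}$ has measure at least $\frac13$. We obtain $D''=D'_\gamma$, a solution $u''$ and a function $\Lambda_2$.

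Let $c$ be a path in $D''$ from $K$ to a boundary point $(z,\gamma(z))$. If $|\psi(z)|\le1$, then $\Lambda_2$ goes from $0$ to $1$ along $c$. By $(c)$ the $e^{2u''}g$-length of $c$ is at least $\delta$.

If $|\psi(z)|>1$, then along $c$ the function $\Lambda$ takes all the values in $[0,1]$ or all the values in $[-1,0]$. By $(b)$ and \eqref{Lambda} we have $u''\ge u'-1$ at every point of $D''$ where $\cos(k\Lambda)\le0$. Hence the length of $c$ is at least
$$\int_{\{\cos(k\Lambda\circ c)\le0\}}e^{u'-1}|\dot c|\ \ge\ \frac{\delta}{5e}\int_{\{\cos(k\Lambda\circ c)\le0\}}|(\Lambda\circ c)'|\ \ge\ \frac{\delta}{15e}.$$
Since $15e<50$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Starting from $(D_0,u_0):=(D,u)$, we construct domains $D_i\subset D$ with $K\subset\inte D_i$ and solutions $u_i\in C^\infty(D_i)$ such that
\begin{equation}\label{gain}
\dist_{u_i}(K,\de D_i)>i\delta_0/2.
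\end{equation}
This holds for $i=0$. If it holds for some $i$, then
$$K_i:=\{x\in D_i:\dist_{u_i}(K,x)\le i\delta_0/2\}$$
is a compact subset of $\inte D_i$. Choose $\ve_i\in(0,2^{-i-1}\ve)$ with $ie^{-\ve_i}\ge i-1$, and let $(D_{i+1},u_{i+1})$ be given by Proposition \ref{twowalls} applied to $D_i$, $u_i$, $K_i$ and $\ve_i$. The constant $\delta_0$ is the same at every step, because all the domains lie in $\inte\Omega$.

Consider a path in $D_{i+1}$ from $K$ to $\de D_{i+1}$, and split it at the first time when $\dist_{u_i}(K,\cdot)=i\delta_0/2$. The first part lies in $K_i$, so its length for $e^{2u_{i+1}}g$ is at least $e^{-\ve_i}i\delta_0/2\ge(i-1)\delta_0/2$. The second part joins $K_i$ to $\de D_{i+1}$. Hence
$$\dist_{u_{i+1}}(K,\de D_{i+1})\ge\frac{(i-1)\delta_0}{2}+\dist_{u_{i+1}}(K_i,\de D_{i+1})>\frac{(i+1)\delta_0}{2},$$
which is \eqref{gain} for $i+1$.

For $i\ge2L/\delta_0$ we take $D':=D_i$ and $u':=u_i$. On $K$ we have $|u'-u|\le\sum_j\ve_j<\ve$. Finally $D'$ is obtained from $D$ by finitely many deformations of the form $D\mapsto D_\gamma$, so it is diffeomorphic to $D$, and it is full if $D$ is.
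\end{proof}

\end{document}
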